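\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\openone}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{The optimal yield of magic state distillation in large prime dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the best possible yield of magic state distillation tends to one half for large prime dimension $d$ and weak noise. For depolarized inputs of infidelity $\epsilon$, we construct protocols with vanishing output error and yield $(1-3\epsilon)/2-O(1/\log d)$. We then prove that no stabilizer protocol, however adaptive, has yield above $(1-\epsilon)/2+o(1)$ as $d$ grows. Earlier bounds valid for all protocols allowed yields approaching one. Our argument also applies in each fixed prime dimension, including qubits, where it shows that a fraction $\Omega(1/\log(1/\epsilon))$ of the inputs is always lost. Magic state distillation therefore cannot match the hashing protocol for entanglement, which loses only a fraction $O(\epsilon\log(1/\epsilon))$.
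\end{abstract}

\maketitle

Many fault tolerant architectures protect only the stabilizer operations. They become universal by consuming magic states, which are prepared noisily and then distilled~\cite{BK}. The cost of this step is set by the yield, the number of clean states obtained per noisy state.

Campbell, Anwar and Browne~\cite{CAB} gave distillation protocols in every odd prime dimension $d$. For a target error $\eta$ their yields decay as $\log(1/\eta)^{-\gamma}$, with the best exponent $\gamma=2$ occurring at $d=5$. They asked whether magic states admit anything like the hashing protocol for entanglement~\cite{BDSW}, whose yield survives as $\eta\to0$. The exponent was lowered in a series of works~\cite{BH,Cam14,HH}, and Krishna and Tillich~\cite{KT} made it tend to zero as $d\to\infty$. Wills, Hsieh and Yamasaki~\cite{WHY} then reached a constant yield for qubits. The good codes of Refs.~\cite{GG,Nguyen,Prakash} now provide constant yields in all prime dimensions, by concatenation from an extension field. The optimal constant has remained unknown, and determining it is Open Question 4 of Ref.~\cite{WHY}.

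Known upper bounds on the yield are of two kinds. Those based on magic monotones~\cite{Veitch,WWS,Seddon} or on entropy~\cite{Li} hold for all protocols, but they permit a yield near one when the noise is weak. Others hold only for codes with a transversal gate. Binary triorthogonal codes that detect an error have rate at most one half~\cite{NH}, and Prakash~\cite{Prakash} reports a transversal Singleton bound $2k+3(D-1)\le n+1$ for CSS codes of length $n$ and distance $D$ with $k$ non-Clifford outputs. There are also recent bounds on the size of general protocols with few outputs~\cite{BGM}. None of these results prevents an adaptive protocol from purifying weakly noisy states at almost no loss.

Here we show that the optimal yield tends to one half for large $d$ and weak noise. The protocols use algebraic geometry codes defined directly over the prime field, which avoids the loss from concatenation. The matching upper bound covers every stabilizer protocol and has a simple origin. A Pauli operator of weight $w$ has expectation at most $d^{-w/2}$ on a product of magic states. A group of $d^m$ such operators can therefore produce a strong signal about roughly $2m$ qudits at most, while measuring it destroys $m$ qudits.

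We begin by defining the optimal yield and stating our two main theorems. Next we describe the protocol and construct the codes that it needs. We then prove the upper bound, compare it with earlier bounds, and list what remains open.

\section{Stabilizer operations and the optimal yield}

Let $d$ be prime, $\omega=e^{2\pi i/d}$, $X\ket{x}=\ket{x+1}$ and $Z\ket{x}=\omega^x\ket{x}$. For $u\in\F_d^n$ we write $X[u]=\bigotimes_iX^{u_i}$, and likewise $Z[u]$. For $d\ge5$ the magic state is
\begin{equation}
\ket{M}=d^{-1/2}\sum_{x\in\F_d}\omega^{\mu x^3}\ket{x},
\end{equation}
with any fixed $\mu\ne0$. The canonical state of Ref.~\cite{CAB} is Clifford equivalent to the case $\mu=1/6$. For $d=3$ we take amplitudes proportional to $(e^{2\pi i/9},1,e^{-2\pi i/9})$, and for $d=2$ to $(1,e^{i\pi/4})$. We write $M=\ket{M}\bra{M}$.

The states $Z^a\ket{M}$ form an orthonormal basis, and every nonscalar single qudit Pauli operator $P$ satisfies
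\begin{equation}\label{flat}
|\bra{M}P\ket{M}|\le d^{-1/2}.
\end{equation}
Indeed, the expectation vanishes for powers of $Z$ and is otherwise a normalized quadratic Gauss sum. For $d=2,3$ it is checked directly. The inputs are depolarized states
\begin{equation}
\rho=(1-\epsilon)M+\frac{\epsilon}{d-1}(\id-M),\qquad 0<\epsilon\le1/3 .
\end{equation}
Thus $\rho^{\otimes n}$ is a mixture of states $Z[v]\ket{M}^{\otimes n}$. The entries of $v$ are independent, each is nonzero with probability $\epsilon$, and all nonzero values are equally likely.

\begin{defin}\label{defY}
A stabilizer protocol is a finite sequence of Clifford unitaries, Pauli measurements, preparations of stabilizer states, discards and coin tosses, each chosen in the light of all earlier outcomes. It acts on $\rho^{\otimes n}$ and outputs $K$ qudits, where $K$ may depend on the outcomes. Let $N_{\rm f}$ be the number of outputs that would fail the test $\{M,\id-M\}$. The optimal yield is
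\begin{equation}
Y_d(\epsilon)=\lim_{\eta\to0}\ \sup\{\E K/n:\ \E N_{\rm f}\le\eta n\},
\end{equation}
where the supremum is over all $n$ and all stabilizer protocols.
\end{defin}
Iterated and postselected protocols are included, since a failed attempt simply outputs nothing. Our main result is the following.

\begin{theorem}\label{main}
For all primes $d\ge5$ and all $0<\epsilon\le1/3$,
\begin{equation}
\frac{1-3\epsilon}{2}-O\Big(\frac1{\ln d}\Big)\ \le\ Y_d(\epsilon)\ \le\ \frac{1-\epsilon}{2}+O\Big(\frac{\ln(1/\epsilon)+\ln\ln d}{\ln d}\Big),
\end{equation}
with absolute implied constants. In particular, $Y_d(\epsilon)\to1/2$ whenever $d\to\infty$ and $\epsilon\to0$ with $\ln(1/\epsilon)=o(\ln d)$.
\end{theorem}
The lower bound holds in a stronger sense than Def.~\ref{defY} requires. For fixed $d$, all the outputs are exactly correct except with probability exponentially small in $n$.

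The upper bound has an explicit form in every prime dimension. Define
\begin{equation}\label{theta}
\nu=\sqrt{\frac{\epsilon}{(d-1)(1-\epsilon)}},\qquad \vartheta=1-(1-\nu)^2(1-d^{-1/2}).
\end{equation}
Then $d^{-1/2}\le\vartheta<1$, and $\vartheta\le d^{-1/2}+2\nu\le3d^{-1/2}$.

\begin{theorem}\label{alld}
For every prime $d$, every $0<\epsilon\le1/3$ and every real $L>0$,
\begin{equation}\label{explicit}
1-Y_d(\epsilon)\ge\frac{1}{L+(d-1)\vartheta^L/\epsilon}.
\end{equation}
Consequently, for fixed $d$ and $\epsilon\to0$,
\begin{equation}\label{nohash}
1-Y_d(\epsilon)\ge(1-o(1))\,\frac{\ln d}{2\ln(1/\epsilon)} .
\end{equation}
\end{theorem}

\section{Distillation protocols}

\subsection{Cubic codes}

In this section and the next, $d\ge5$. We use the following form of the triorthogonality condition of Refs.~\cite{BH,KT}.

\begin{defin}
An $[n,k,D]$ cubic code is a subspace $\cL\subset\F_d^n$ with a linear surjection $z:\cL\to\F_d^k$ such that
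\begin{enumerate}
\item $\sum_{i=1}^nx_i^3=\sum_{j=1}^kz_j(x)^3$ for all $x\in\cL$;
\item every nonzero vector orthogonal to $\cL_X=\ker z$ has Hamming weight at least $D$.
\end{enumerate}
\end{defin}

\begin{theorem}\label{protocol}
Given an $[n,k,D]$ cubic code and an integer $B\ge0$ with $D\ge B+1+3n/\log_2d$, there is a stabilizer protocol that converts $\rho^{\otimes n}$ into $\ket{M}^{\otimes k}$, except with probability at most $\Pr[\wt(v)>B]+2^{-n}$.
\end{theorem}

\subsection{The protocol}

The protocol combines the Clifford correction of Refs.~\cite{BK,CAB} with decoding in place of postselection, as in Ref.~\cite{WHY}.
\begin{enumerate}
\item Measure $Z[u]$ for $u$ in a basis of $\cL^\perp$. The outcomes select a coset $y+\cL$.
\item Apply $X[-y]$, followed by the diagonal Clifford with phases $\omega^{-3\mu\sum_i(y_ix_i^2+y_i^2x_i)}$.
\item Measure $X[u]$ for $u$ in a basis of $\cL_X$.
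\item Choose any $\hat v$ of weight at most $B$ that is consistent with these outcomes, if one exists, and apply $Z[-\hat v]$.
\item Apply an invertible linear change of coordinates whose first $k$ entries equal $z(x)$ on $\cL$, and output those $k$ qudits.
\end{enumerate}
Suppose the input is $Z[v]\ket{M}^{\otimes n}$. Expanding $(x_i+y_i)^3$ shows that the state after step 2 is proportional to
\begin{equation}
Z[v]\sum_{x\in\cL}\omega^{\mu\sum_jz_j(x)^3}\ket{x}.
\end{equation}
The sum is invariant under translations by $\cL_X$. Step 3 therefore leaves the state unchanged and reveals the syndrome, the values $\langle u,v\rangle$ for $u\in\cL_X$. If $\hat v=v$, then step 5 leaves $\ket{M}^{\otimes k}$ in tensor product with a stabilizer state.

\subsection{Analyzing the decoder}

Condition on the support $R$ of $v$, with $|R|\le B$, and fix a set $R'$ with $|R'|\le B$. We bound the probability that some $v'\ne v$ supported in $R'$ has the same syndrome as $v$.

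This cannot happen if $|R\cup R'|<D$. Otherwise the syndrome map has rank at least $D-1$ on $\F_d^{R\cup R'}$. The pairs $(v,v')\in\F_d^R\times\F_d^{R'}$ with equal syndromes then form a space with at most
\begin{equation}
d^{|R|+B-D+1}\le d^{|R|}\,2^{-3n}
\end{equation}
elements. There are $(d-1)^{|R|}\ge d^{|R|}2^{-n}$ equally likely values of $v$, so the probability is at most $2^{-2n}$. Summing over at most $2^n$ sets $R'$ proves Thm.~\ref{protocol}.

\section{Cubic codes over prime fields}

Let $V(G)$ be the Riemann--Roch space of a divisor $G$ on a smooth, projective, geometrically irreducible curve. Obtaining triorthogonality from the residue theorem and then puncturing is by now standard~\cite{KT,WHY,Prakash}. Here we need curves over $\F_d$ itself, and the residues must be cubes so that all the inputs are the same magic state.

\begin{lem}\label{curves}
For every sufficiently large prime $d$ there are arbitrarily large $N$ for which the following exist: a curve over $\F_d$ of genus $g$, distinct rational points $P_1,\dots,P_N$, a divisor $G$ supported away from them, and nonzero $c_1,\dots,c_N\in\F_d$, such that
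\begin{enumerate}
\item $g=O(N/\ln d)$ and $N/3-O(N/\ln d)\le\deg G\le N/3$;
\item $\sum_{i=1}^N(c_i\varphi(P_i))^3=0$ for all $\varphi\in V(G)$.
\end{enumerate}
\end{lem}
The proof, which builds on Serre's class field towers~\cite{Serre}, is in App.~\ref{appcurves}.

For a large absolute constant $C$, set
\begin{equation}
k=\Big\lfloor N\Big(\frac{1-3\epsilon}{3-3\epsilon}-\frac{C}{\ln d}\Big)\Big\rfloor,\qquad n=N-k .
\end{equation}
Then $k/n=(1-3\epsilon)/2-O(1/\ln d)$ for large $N$. We may assume that $k>0$ and that $d$ is large, as otherwise the lower bound in Thm.~\ref{main} is trivial. To each $\varphi\in V(G)$ associate
\begin{equation}
x_i=c_i\varphi(P_i)\quad(i\le n),\qquad z_j=-c_{n+j}\,\varphi(P_{n+j})\quad(j\le k),
\end{equation}
and let $\cL$ be the set of resulting vectors $x$. Since $n\ge2N/3>\deg G$, the vector $x$ determines $\varphi$. So $z$ is a linear function on $\cL$, and the cubic identity holds by Lem.~\ref{curves}.

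Put $B=\lfloor(\epsilon+1/\ln d)n\rfloor$ and $D=B+1+\lceil3n/\log_2d\rceil$. For large $N$,
\begin{equation}
k+D-1\le(1-\epsilon)k+\epsilon N+O(N/\ln d)\le\deg G-2g+1,
\end{equation}
where the last step holds if $C$ is large enough. By the Riemann--Roch theorem~\cite{Sticht}, the values of $\varphi$ at any $k+D-1$ of the points can be prescribed freely. Hence $z$ is onto, and $\cL_X$ takes arbitrary values on any $D-1$ coordinates. We therefore have an $[n,k,D]$ cubic code.

Hoeffding's inequality gives $\Pr[\wt(v)>B]\le e^{-2n/(\ln d)^2}$. Applying Thm.~\ref{protocol} and letting $N\to\infty$ proves the lower bound in Thm.~\ref{main}.

Other noise of infidelity $\epsilon$ can be handled too. Twirling makes each input diagonal in the basis $Z^a\ket{M}$~\cite{CAB}. Taking $D=2B+1$ corrects every error of weight at most $B$, and the same count gives a yield of $(1-6\epsilon)/2-O(1/\ln d)$.

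\section{Limits on all protocols}

From here on $d$ is any prime.

\subsection{Reduction to commuting measurements}

We first put an arbitrary protocol in a normal form. This is the reduction behind Pauli-based computation~\cite{CB,BSS}, and App.~\ref{appnormal} recalls the proof.

\begin{lem}\label{normal}
Every stabilizer protocol can be refined into a finite tree with two kinds of node. One kind is a coin toss whose probabilities do not depend on the input. The other measures a Pauli operator on the $n$ inputs that commutes with, and is independent of, those already measured. At a leaf $\tau$ reached after $m$ measurements, the Kraus operator is $\sqrt{w}\,V\Pi$. Here $w$ is the product of the coin probabilities, $\Pi$ projects onto the measured eigenspace, and $V$ maps that eigenspace isometrically onto a stabilizer code of the $K$ outputs with $h=K-n+m$ generators.
\end{lem}
The trace of the completeness relation gives
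\begin{equation}\label{kraft}
\sum_\tau w\,d^{-m}=1 .
\end{equation}
Let $p$ be the probability of a leaf, and $\lambda$ the largest eigenvalue of its normalized output. With $\|\cdot\|$ the operator norm,
\begin{equation}\label{plambda}
p\lambda=w\,\big\|(\rho^{\otimes n})^{1/2}\,\Pi\,(\rho^{\otimes n})^{1/2}\big\| .
\end{equation}
A good output must be nearly pure and can have few stabilizers, as we prove in App.~\ref{appout}.

\begin{lem}\label{outputs}
There is a function $\xi_d(\eta)$, tending to zero with $\eta$, with the following property. If $\E N_{\rm f}\le\eta n$, then $\E h\le\xi_d(\eta)n$ and $\E\ln(1/\lambda)\le\xi_d(\eta)n$. This remains true if the input is written as a mixture and $\lambda$ is conditioned on the component as well as on the leaf.
\end{lem}
In the rest of this section, $o(n)$ denotes a quantity whose ratio to $n$ vanishes as $\eta\to0$, uniformly over protocols, with $d$, $\epsilon$ and $L$ fixed. Thus
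\begin{equation}\label{Km}
\E K=n-\E m+o(n),
\end{equation}
and our task is to show that a nearly pure output requires many measurements.

\subsection{Sparse stabilizer groups}

Modulo phases, a group $S$ of commuting Pauli operators is a subspace of $(\F_d^2)^n$. For a set $T$ of qudits, let $S[T]$ be the subgroup supported in $T$, and let $\Pi[T]$ project onto its measured eigenspace. We use the same bracket notation for any subspace, and $\wt$ counts the qudits on which an element is nontrivial. Fix $L>0$ and put
\begin{equation}
\kappa=1+(d-1)\vartheta^L .
\end{equation}
The next lemma is an inequality of Brascamp--Lieb type~\cite{Finner}, which we prove directly by an entropy argument.

\begin{lem}\label{sparse}
Let $W\subset(\F_d^2)^J$ be a subspace with $\dim W[J']\le|J'|/L$ for every $J'\subset J$. Then
\begin{equation}
\mathcal Z:=\sum_{s\in W}\vartheta^{\wt(s)}\le\kappa^{\dim W}.
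\end{equation}
\end{lem}
To prove this, draw $s\in W$ with probability $\vartheta^{\wt(s)}/\mathcal Z$. Let $q_j=\Pr[s_j\ne0]$ and $\ell=\ln(1/\vartheta)$. The Shannon entropy of $s$ is
\begin{equation}\label{Hs}
H(s)=\ln\mathcal Z+\ell\sum_jq_j .
\end{equation}
Label the sites $1,\dots,|J|$ so that $q_j$ is nondecreasing. Scan the $2|J|$ coordinates in this order, and keep a coordinate if, on $W$, it is not a linear function of the earlier ones. Say that $x_j$ coordinates are kept at site $j$. The kept coordinates determine $s$, and for every $i$,
\begin{equation}
\sum_{j\ge i}x_j=\dim W[\{i,\dots,|J|\}]\le\frac{|J|-i+1}{L}.
\end{equation}
Multiplying by $q_i-q_{i-1}\ge0$, with $q_0=0$, and summing over $i$ gives $\sum_jx_jq_j\le\sum_jq_j/L$.

Now compare a kept coordinate at site $j$ with the distribution that gives probability $1/\kappa$ to zero and $\vartheta^L/\kappa$ to each other value. By Gibbs' inequality, its entropy is at most $\ln\kappa+L\ell q_j$. Subadditivity then gives
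\begin{equation}
H(s)\le\dim W\,\ln\kappa+L\ell\sum_jx_jq_j\le\dim W\,\ln\kappa+\ell\sum_jq_j .
\end{equation}
Together with Eq.~(\ref{Hs}), this proves the lemma.

\begin{defin}
A set $T$ is a core of $S$ if it maximizes $\phi(T)=\dim S[T]-|T|/L$ over all sets of qudits.
\end{defin}
Comparison with the empty set shows that a core satisfies
\begin{equation}\label{coresize}
|T|\le L\dim S .
\end{equation}
Setting aside a few coordinates so that the remaining constraints are sparse is a device from lifting theorems and proof complexity~\cite{GPW,EGI}. In our setting it shows that the measurements barely affect the qudits outside a core.

\begin{lem}\label{outside}
Let $T$ be a core of $S$, let $J$ be disjoint from $T$, and put $r=\dim S[T\cup J]-\dim S[T]$. Then
\begin{equation}\label{outA}
\tr(\rho^{\otimes n}\Pi[T\cup J])\le(\kappa/d)^r\tr(\rho^{\otimes n}\Pi[T]).
\end{equation}
If $J$ is the complement of $T$, then also
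\begin{equation}\label{outB}
\big\|(\rho^{\otimes n})^{1/2}\,\Pi\,(\rho^{\otimes n})^{1/2}\big\|\le(1-\epsilon)^{|J|}(\kappa/d)^r\tr(\rho^{\otimes n}\Pi[T]).
\end{equation}
\end{lem}
We first consider one qudit. We have $\rho^{1/2}=\sqrt{1-\epsilon}\,[\nu\id+(1-\nu)M]$. For a nonscalar Pauli operator $P$, the triangle inequality and Eq.~(\ref{flat}) give
\begin{equation}
\|\rho^{1/2}P\rho^{1/2}\|\le(1-\epsilon)\big[\nu^2+2\nu(1-\nu)+(1-\nu)^2d^{-1/2}\big]=(1-\epsilon)\vartheta .
\end{equation}
Also $|\tr(\rho P)|\le d^{-1/2}\le\vartheta$. For $P=\id$, the norm is $1-\epsilon$ and the trace is one.

Choose phases so that the elements of $S$ fix the measured eigenspace. Then
\begin{equation}
\Pi[T\cup J]=d^{-r}\sum_ss\,\Pi[T],
\end{equation}
where $s$ runs over coset representatives of $S[T]$ in $S[T\cup J]$. Write $s=s_T\otimes s_J$, and multiply each term on both sides by $(\rho^{\otimes n})^{1/2}$. The unitary $s_T$ commutes with $\Pi[T]$. So the tensor factor on $T$ equals $A^\dagger s_TA$, where $A=\Pi[T](\rho^{\otimes T})^{1/2}$. Its trace norm is at most $\tr(A^\dagger A)=\tr(\rho^{\otimes n}\Pi[T])$, and this bounds both its trace and its operator norm. The factor on $J$ has trace at most $\vartheta^{\wt(s_J)}$ in modulus, and norm at most $(1-\epsilon)^{|J|}\vartheta^{\wt(s_J)}$.

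The restrictions $s_J$ run once through a subspace $W$ of dimension $r$. Because $T$ is a core, every $J'\subset J$ satisfies
\begin{equation}
\dim W[J']=\dim S[T\cup J']-\dim S[T]\le|J'|/L .
\end{equation}
Summing over $s$ with Lem.~\ref{sparse} proves both inequalities.

\subsection{Following an adaptive protocol}

The core depends on the measurement outcomes, so we must follow it along the tree. Let $S_t$ be the group generated by the first $t$ measured operators, with function $\phi_t$ and projectors $\Pi_t[\,\cdot\,]$. We claim that there are nested cores $\emptyset=T_0\subset T_1\subset\cdots$, where $T_t$ is chosen before the $t$-th outcome is known.

To see this, let $U$ be any core of $S_t$ and put $T=T_{t-1}$. The function $\phi_t$ is supermodular, because $S[U]+S[T]\subset S[U\cup T]$ and $S[U]\cap S[T]=S[U\cap T]$. Moreover $\phi_t-\phi_{t-1}$ is nondecreasing under inclusion. Hence
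\begin{equation}
\phi_t(U\cup T)-\phi_t(U)\ge\phi_t(T)-\phi_t(U\cap T)\ge\phi_{t-1}(T)-\phi_{t-1}(U\cap T)\ge0,
\end{equation}
and we may take $T_t=U\cup T$. From now on $T$ denotes the final core $T_m$ at a leaf.

\begin{lem}\label{key}
Every stabilizer protocol satisfies
\begin{equation}
\sum_\tau p\,\lambda\,(1-\epsilon)^{-(n-|T|)}\kappa^{-m}\le1 .
\end{equation}
\end{lem}
Consider a node reached after $t$ measurements, with coin weight $w$, and put $r_t=\dim S_t[T_t]$. We assign it the weight
\begin{equation}
Q=w\,d^{-t}(d/\kappa)^{r_t}\tr(\rho^{\otimes n}\Pi_t[T_t]).
\end{equation}
The root has weight one, and a coin toss divides the weight of a node among its children.

Now consider the $t$-th measurement, and put $b=\dim S_t[T_t]-\dim S_{t-1}[T_t]$, which is zero or one. If $b=0$, all $d$ children have $\Pi_t[T_t]=\Pi_{t-1}[T_t]$. If $b=1$, their projectors sum to $\Pi_{t-1}[T_t]$. In both cases,
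\begin{align}
\sum_{\rm children}\tr(\rho^{\otimes n}\Pi_t[T_t])&=d^{1-b}\tr(\rho^{\otimes n}\Pi_{t-1}[T_t])\nonumber\\
&\le d^{1-b}(\kappa/d)^{r_t-b-r_{t-1}}\tr(\rho^{\otimes n}\Pi_{t-1}[T_{t-1}]),
\end{align}
where we used Eq.~(\ref{outA}) for the core $T_{t-1}$ of $S_{t-1}$. The children therefore have total weight at most $\kappa^{-b}\le1$ times that of their parent. It follows that the leaf weights sum to at most one.

At a leaf, Eqs.~(\ref{plambda}) and (\ref{outB}) give $p\lambda\le(1-\epsilon)^{n-|T|}\kappa^mQ$. This proves the lemma.

Applying Jensen's inequality to Lem.~\ref{key} gives
\begin{equation}
(n-\E|T|)\ln\frac1{1-\epsilon}\le\E m\,\ln\kappa+\E\ln(1/\lambda).
\end{equation}
We now use Lem.~\ref{outputs}, along with $\ln\frac1{1-\epsilon}\ge\epsilon$ and $\ln\kappa\le(d-1)\vartheta^L$, to obtain
\begin{equation}\label{cover}
n-\E|T|\le\frac{(d-1)\vartheta^L}{\epsilon}\,\E m+o(n).
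\end{equation}
Since $|T|\le Lm$ by Eq.~(\ref{coresize}), Eqs.~(\ref{Km}) and (\ref{cover}) prove Eq.~(\ref{explicit}). Choosing $L=\ln(1/\epsilon)/\ln(1/\vartheta)$ gives $1-Y_d\ge1/(L+d-1)$. As $\epsilon\to0$ we have $\vartheta\to d^{-1/2}$, and Eq.~(\ref{nohash}) follows. This completes the proof of Thm.~\ref{alld}.

\subsection{Large dimension}

It remains to prove the upper bound in Thm.~\ref{main}. Since $Y_d\le1$, we may assume that $d$ is large. Take
\begin{equation}
L=\frac{\ln(d\ln d/\epsilon)}{\ln(\sqrt d/3)}=2+O\Big(\frac{\ln(1/\epsilon)+\ln\ln d}{\ln d}\Big),
\end{equation}
so that $L\ge2$ and $(d-1)\vartheta^L\le\epsilon/\ln d$. Because $m\le n$, Eq.~(\ref{cover}) shows that the core contains almost every qudit:
\begin{equation}\label{almostall}
\E|T|\ge(1-1/\ln d)\,n-o(n).
\end{equation}
This already limits the yield to about one half. One more estimate gives the dependence on $\epsilon$.

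Write $\rho=(1-\delta)M+\delta\id/d$, where $\delta=\epsilon d/(d-1)\ge\epsilon$. The input is then a mixture of states $\rho_R$, in which a random set $R$ of qudits is maximally mixed and the others are in state $M$. Let $p_R$ and $\lambda_R$ be the values of $p$ and $\lambda$ conditioned on $R$. We expand $\Pi=d^{-m}\sum_{s\in S}s$, and group the elements by their support $J$ outside $R$. Equation~(\ref{flat}) gives
\begin{equation}
p_R\lambda_R=w\,\|\rho_R^{1/2}\Pi\rho_R^{1/2}\|\le w\,d^{-m-|R|}\sum_{J:\,J\cap R=\emptyset}d^{\dim S[J\cup R]-|J|/2}.
\end{equation}
Because $T$ is a core, $\dim S[J\cup R]\le m+(|J|+|R|-|T|)/L$. As $L\ge2$, the last sum is at most $2^nd^{m+(|R|-|T|)/L}$. Equation~(\ref{kraft}) then gives, for every $R$,
\begin{equation}
\sum_\tau p_R\,\lambda_R\,d^{|T|/L+(1-1/L)|R|-m}\le2^n .
\end{equation}
We average over $R$, and apply Jensen's inequality and Lem.~\ref{outputs}, to find
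\begin{equation}
\E m\ge\frac{\E|T|}{L}+\Big(1-\frac1L\Big)\delta n-n\log_d2-o(n).
\end{equation}
Combining this with Eqs.~(\ref{Km}) and (\ref{almostall}) gives
\begin{equation}
1-Y_d(\epsilon)\ge\frac{1-1/\ln d}{L}+\frac\epsilon2-\log_d2 .
\end{equation}
Substituting the value of $L$ completes the proof of Thm.~\ref{main}.

\section{Performance compared with earlier results}

The protocols of Ref.~\cite{CAB} have a yield that vanishes with the target error. The Reed--Solomon codes of Ref.~\cite{KT} can have rate near one half, but their length is at most $d$. To make their error vanish at fixed $d$ one must iterate, and each round loses a further constant factor. Our protocols keep a yield near one half for arbitrarily small target errors. By Thm.~\ref{main}, no stabilizer protocol can improve on them by more than $\epsilon+o(1)$ as $d\to\infty$.

Hashing would suggest a yield of $1-S(\rho)/\ln d$, where $S(\rho)$ is the von Neumann entropy. This is the upper bound proved for qutrits in Ref.~\cite{Li}. At fixed $d$ it falls short of one by $O(\epsilon\ln(1/\epsilon))$, as does the bound from the relative entropy of magic~\cite{Veitch}. Equation~(\ref{nohash}) is stronger than both for all sufficiently small $\epsilon$, in every prime dimension. For example, for ququints with $\epsilon=10^{-3}$, the choice $L=10$ in Eq.~(\ref{explicit}) gives $Y_5<0.92$, whereas the hashing expression exceeds $0.99$. At moderate noise and small $d$, the earlier bounds can be the stronger ones.

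\section{Discussion}

We have shown that in large prime dimension two weakly noisy magic states are needed, and suffice, for each clean one. The ratio of two was known as a limit on codes with transversal gates. It turns out to be a limit on all stabilizer protocols, and it can be attained with vanishing error.

Several questions remain open. Theorem~\ref{main} takes the dimension large, and its lower bound is useful only for very large $d$. It does not improve the known yields or thresholds for qutrits and ququints, and we make no claim that the codes can be built or decoded efficiently. For fixed $d$ we have not determined $\lim_{\epsilon\to0}Y_d(\epsilon)$. We expect it to be below one, which would make the yield discontinuous at zero noise, but we have proved only Eq.~(\ref{nohash}). Finally, the loss linear in $\epsilon$ lies between $\epsilon/2$ and $3\epsilon/2$. The larger value is what the transversal Singleton bound~\cite{Prakash} gives at $D=\epsilon n$, which suggests that our protocols may be optimal to this order as well.

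\appendix

\section{Curves with cubic residues}\label{appcurves}

Here we prove Lem.~\ref{curves}. We use two published results.

The first is Weil's bound~\cite[Thm.~5.41]{LN}. Let $\chi$ be a multiplicative character of $\F_q$ of order $c>1$. If a monic polynomial has at most $s$ distinct roots and is not a $c$-th power, then the sum of $\chi$ over its values has modulus at most $(s-1)\sqrt q$. Now fix distinct $a_1,\dots,a_s\in\F_q$ and $c$-th roots of unity $\zeta_1,\dots,\zeta_s$. For $\beta$ different from all the $a_i$, the indicator of $\chi(\beta-a_i)=\zeta_i$ is $c^{-1}\sum_{j=0}^{c-1}(\chi(\beta-a_i)/\zeta_i)^j$. Expanding the product of these indicators shows that
\begin{equation}\label{weil}
\#\{\beta\in\F_q:\chi(\beta-a_i)=\zeta_i\text{ for all }i\}\ge qc^{-s}-2s\sqrt q .
\end{equation}

The second is the Golod--Shafarevich criterion for function fields~\cite{Schoof}, \cite[Sec.~2.7]{NX}. Let $d$ be odd, and let $\Sigma$ be a nonempty set of rational places of a function field over $\F_d$. Suppose that $\Sigma$ splits completely in an unramified extension with Galois group $(\mathbb Z/2)^\varrho$, where $\varrho\ge2+2\sqrt{|\Sigma|+1}$. Then $\Sigma$ splits completely in unramified extensions of arbitrarily large degree.

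We first construct the tower, following Serre~\cite{Serre}. Let $r$ be the largest even integer with $2^r\le d^{1/3}$, and put $s=\lfloor r^2/10\rfloor$. For large $d$, Eq.~(\ref{weil}) with the quadratic character provides distinct $a_1,\dots,a_s\in\F_d$ such that $a_i-j$ is a nonzero square for all $i\le s$ and $j=1,\dots,r$. Consider the fields
\begin{equation}
F_0=\F_d\Big(x,\sqrt{\textstyle\prod_{j=1}^r(x-j)}\Big)\ \subset\ F_1=\F_d\Big(x,\sqrt{(x-1)(x-j)}:2\le j\le r\Big).
\end{equation}
The field $F_0$ has genus $r/2-1$, and $F_1/F_0$ has Galois group $(\mathbb Z/2)^{r-2}$. Over $\F_d(x)$, both fields ramify exactly at $x=1,\dots,r$, and both with index two, so $F_1/F_0$ is unramified. Each $a_i$ splits completely in $F_1$.

Let $\Sigma$ be the $2s$ places of $F_0$ above the $a_i$. For large $r$ we have $r-2\ge2+2\sqrt{2s+1}$, so the criterion applies. We obtain covers of the projective line, of arbitrarily large degree $\Delta$, in which every $a_i$ splits completely. Their constant field is $\F_d$, since they have rational places. Let $P_1,\dots,P_N$ be the $N=s\Delta$ points above the $a_i$. The Hurwitz formula gives $g-1=(\Delta/2)(r/2-2)$. Hence $g/N\le r/(4s)=O(1/\ln d)$.

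Next we find a polynomial $\Psi\in\F_d[x]$, of degree $e=O(\ln d)$, such that
\begin{equation}\label{cubes}
\Psi(a_i)\Big/\prod_{j\ne i}(a_i-a_j)\quad\text{is a nonzero cube for every }i.
\end{equation}
If $d\equiv2\pmod3$, every element is a cube and $\Psi=1$ works. Otherwise let $\chi$ be a cubic character of $\F_d$, and let $e$ be the least integer with $d^{e/2}>2s3^s$. Then $e=O(1+s/\ln d)=O(\ln d)$. The composition of $\chi$ with the norm is a cubic character of $\F_{d^e}$, and it is trivial on $-1$. By Eq.~(\ref{weil}), some $\beta\in\F_{d^e}$ gives this character any prescribed values at the points $a_i-\beta$. For a suitable $\beta$, the polynomial $\Psi(x)=\prod_{j=0}^{e-1}(x-\beta^{d^j})$ therefore satisfies Eq.~(\ref{cubes}).

Finally, consider the differential
\begin{equation}
\Omega=\frac{\Psi(x)\,\mathrm dx}{\prod_i(x-a_i)} .
\end{equation}
On the line it has simple poles at the $a_i$, with the residues in Eq.~(\ref{cubes}), and a zero of order $s-e-2$ at infinity. Its pullback to the cover has a simple pole at each $P_i$, with a residue of the form $c_i^3\ne0$, and no other poles. The pullback also vanishes on at least $s-e-2$ times the pole divisor of $x$.

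Let $G$ be $\lfloor(s-e-2)/3\rfloor$ times that pole divisor. Then $\deg G\le N/3$ and $\deg G/N=1/3-O(1/\ln d)$. For $\varphi\in V(G)$, the differential $\varphi^3\Omega$ has at most simple poles, located at the $P_i$. The residue theorem gives $\sum_ic_i^3\varphi(P_i)^3=0$, as required.

\section{The normal form}\label{appnormal}

Here we prove Lem.~\ref{normal}. Replace each discard by a measurement in the computational basis, whose outcome labels the branch but is otherwise unused. This does not change the output.

We show by induction that the Kraus operator of each branch is $\sqrt w\,V\Pi$. Here $V$ maps the range of $\Pi$ isometrically onto a stabilizer code of the current register, and identifies the logical Pauli groups of the two codes. Clifford unitaries, stabilizer ancillas and coin tosses preserve this form. When a Pauli operator $P$ is measured there are three cases.
\begin{enumerate}
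\item $P$ fails to commute with some stabilizer of the current code. The outcome is uniform for every input, and its projector acts on the code as $d^{-1/2}$ times a Clifford unitary. This is a coin toss.
\item $P$ is a scalar on the code. The outcome is fixed and nothing happens.
\item $P$ is a nontrivial logical operator. Then $V$ identifies it with a Pauli operator on the inputs that commutes with those already measured and is independent of them. This is a measurement node, and $m$ increases by one.
\end{enumerate}
At a leaf the discarded qudits are in computational basis states. The remaining $K$ qudits hold a code of dimension $d^{n-m}$, which has $K-n+m$ generators.

\section{Outputs with few faults}\label{appout}

Here we prove Lem.~\ref{outputs}. By Eq.~(\ref{flat}), each state $Z^a\ket{M}$ has squared overlap at most
\begin{equation}
\Phi=\frac{1+(d-1)d^{-1/2}}{d}<1
\end{equation}
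with any eigenstate of a nonscalar Pauli operator. We claim that a code projector $\Gamma$ with $h$ generators has expectation at most $\Phi^{h/2}$ in any product of such states.

Gaussian elimination provides stabilizers $s_1,\dots,s_{h'}$, with $h'\ge h/2$, whose first nontrivial sites are strictly increasing. Let $\Gamma_i$ project onto the subspace fixed by $s_i$, so that $\Gamma\le\Gamma_1\cdots\Gamma_{h'}$. Only $\Gamma_1$ acts on the first site of $s_1$. Taking the expectation on that site turns $\Gamma_1$ into an operator between $0$ and $\Phi\id$ that commutes with the other $\Gamma_i$. We may therefore remove $\Gamma_1$ at the price of a factor $\Phi$, and repeating this proves the claim.

Now let $\sigma$ be a state of $K$ qudits supported on this code, with largest eigenvalue $\lambda$ and expected number of faults $\bar N_{\rm f}$. Put $\Theta=[M+\eta(\id-M)]^{\otimes K}$, where $0<\eta<1$. Convexity, the claim, and the inequalities $\sigma\le\lambda\id$ and $\sigma\le\Gamma$ give
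\begin{equation}
\eta^{\bar N_{\rm f}}\le\tr(\sigma\Theta)\le\min\{\lambda,\Phi^{h/2}\}\,[1+(d-1)\eta]^K .
\end{equation}
Taking logarithms and using $K\le n+h$,
\begin{equation}
\max\Big\{\ln\frac1\lambda,\ \frac h2\ln\frac1\Phi\Big\}\le(d-1)\eta\,(n+h)+\bar N_{\rm f}\ln\frac1\eta .
\end{equation}
We average this over the leaves, and over the components of the input if these are conditioned on. By hypothesis $\E\bar N_{\rm f}\le\eta n$. For small $\eta$ the term in $h$ on the right can be absorbed on the left, which gives $\E h=O(n\eta\ln(1/\eta))$ with a constant depending only on $d$. Substituting back gives the same bound for $\E\ln(1/\lambda)$.

\begin{thebibliography}{99}
\bibitem{BK} S. Bravyi and A. Kitaev, Phys. Rev. A \textbf{71}, 022316 (2005).
\bibitem{CAB} E. T. Campbell, H. Anwar and D. E. Browne, Phys. Rev. X \textbf{2}, 041021 (2012); arXiv:1205.3104.
\bibitem{BDSW} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A \textbf{54}, 3824 (1996).
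\bibitem{BH} S. Bravyi and J. Haah, Phys. Rev. A \textbf{86}, 052329 (2012).
\bibitem{Cam14} E. T. Campbell, Phys. Rev. Lett. \textbf{113}, 230501 (2014).
\bibitem{HH} M. B. Hastings and J. Haah, Phys. Rev. Lett. \textbf{120}, 050504 (2018).
\bibitem{KT} A. Krishna and J.-P. Tillich, Phys. Rev. Lett. \textbf{123}, 070507 (2019).
\bibitem{WHY} A. Wills, M.-H. Hsieh and H. Yamasaki, \emph{Constant-overhead magic state distillation}, arXiv:2408.07764.
\bibitem{GG} L. Golowich and V. Guruswami, \emph{Asymptotically good quantum codes with transversal non-Clifford gates}, arXiv:2408.09254.
\bibitem{Nguyen} Q. T. Nguyen, \emph{Good binary quantum codes with transversal CCZ gate}, arXiv:2408.10140.
\bibitem{Prakash} S. Prakash, \emph{Asymptotically good qutrit codes with a transversal single-qutrit non-Clifford gate}, arXiv:2612.00419. The Singleton bound is Eq.~(2) there, quoted from a companion paper.
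\bibitem{Veitch} V. Veitch, S. A. H. Mousavian, D. Gottesman and J. Emerson, New J. Phys. \textbf{16}, 013009 (2014).
\bibitem{WWS} X. Wang, M. M. Wilde and Y. Su, Phys. Rev. Lett. \textbf{124}, 090505 (2020).
\bibitem{Seddon} J. R. Seddon, B. Regula, H. Pashayan, Y. Ouyang and E. T. Campbell, PRX Quantum \textbf{2}, 010345 (2021).
\bibitem{Li} J. Li, W. Xie, J. Wu, H. Chen and X.-Y. Li, \emph{Magic manipulation of random states: from irreversibility to reversibility}, arXiv:2611.41074.
\bibitem{NH} S. Nezami and J. Haah, Phys. Rev. A \textbf{106}, 012437 (2022).
\bibitem{BGM} L. Balada Gaggioli and J. Mare\v{c}ek, \emph{The limits of magic-state distillation}, arXiv:2610.31115.
\bibitem{Serre} J.-P. Serre, C. R. Acad. Sci. Paris S\'er. I \textbf{296}, 397 (1983).
\bibitem{Sticht} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed. (Springer, 2009).
\bibitem{CB} E. T. Campbell and D. E. Browne, \emph{On the structure of protocols for magic state distillation}, arXiv:0908.0838.
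\bibitem{BSS} S. Bravyi, G. Smith and J. A. Smolin, Phys. Rev. X \textbf{6}, 021043 (2016).
\bibitem{Finner} H. Finner, Ann. Probab. \textbf{20}, 1893 (1992).
\bibitem{GPW} M. G\"o\"os, T. Pitassi and T. Watson, \emph{Query-to-communication lifting for BPP}, FOCS 2017.
\bibitem{EGI} K. Efremenko, M. Garl\'ik and D. Itsykson, \emph{Lower bounds for regular resolution over parities}, STOC 2024.
\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed. (Cambridge University Press, 1997).
\bibitem{Schoof} R. Schoof, J. Number Theory \textbf{41}, 6 (1992).
\bibitem{NX} H. Niederreiter and C. Xing, \emph{Rational Points on Curves over Finite Fields} (Cambridge University Press, 2001).
\end{thebibliography}
\end{document}
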